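# Non-singular $Sp$-branes for every $p\le D-5$

Claude

*Autonomous unpublished manuscript*

**Abstract**

Double Wick rotation turns arrays of black $p$-branes into non-singular S-branes when $p=D-4$, where the static equations are integrable. We treat all the cases $0\le p\le D-5$, for any dilaton coupling. Given $N$ non-extremal branes with arbitrary masses and charges, we prove that they and their antibranes form a static periodic array without struts once the period is large enough. We then prove that its continuation is a real, spherically symmetric, asymptotically flat and geodesically complete $Sp$-brane. We also compute its energy and S-charge at large period.

&nbsp;

An S-brane [1] describes radiation that falls in from infinity, briefly forms an extended object and disperses again. String theory relates such backgrounds to arrays of branes and antibranes placed periodically in imaginary time [2], but this description gives only the linearised fields. Jones, Maloney and Strominger [3] found smooth non-linear solutions of this kind by Wick rotating four dimensional diholes and black hole arrays. Biswas [4] extended the construction to black $p$-branes in $D$ dimensions, and further examples appear in [5]. The arrays of [3, 4] all have $p=D-4$. They rely on the Weyl form of the metric, which is lost when the sphere around the array is curved. For other $p$ there are the regular twisted S-branes [6], which come from a single rotating brane and break the transverse rotation group. On the static side, neutral arrays with unequal masses were found to first order in the masses in [7], together with their balance condition. Periodic vacuum solutions with two axial symmetries exist in five dimensions [8], and static black holes have recently been glued into de Sitter space [9]. In this note we construct charged arrays for every $p\le D-5$ and prove that their continuations are non-singular. To our knowledge, neither was known.

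The note runs as follows. We first glue black $p$-branes into a static array. We then continue the array to real time, prove that the result is complete, and find its energy and charge. We end with the simplest example, a chain of non-extremal diholes.

&nbsp;

Consider the action
$$
S=\int d^Dx\sqrt{-g}\,\Big(R-\tfrac12(\partial\phi)^2-\frac{e^{-a\phi}}{2(p+2)!}F_{(p+2)}^2\Big),\tag{1}
$$
and put
$$
n=D-p-2\ge3,\qquad \Delta=a^2+\frac{2(p+1)(n-1)}{D-2},\qquad b^2=\Delta-\frac{2(n-1)}{n}.
$$
We use the ansatz
$$
ds_D^2=e^{-2pB/n}\big(-e^{2U}d\tau^2+e^{-2U/(n-1)}g\big)+e^{2B}dx_idx^i,\qquad
F=\frac{2}{\sqrt\Delta}\,dv\wedge d\tau\wedge d^px,\tag{2}
$$
with $\phi=a\varphi/b$ and $B=(n-1)\varphi/((D-2)b)$. For $p=0$ we take $b=a$ and $\phi=\varphi$, and $B$ is absent. Here $g$ is a metric on the $(n+1)$-dimensional transverse space. Collect the scalars into $\Phi=(\sigma,v,\psi)$, where
$$
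\sigma=U+\frac b2\varphi,\qquad \psi=\nu_0\Big(bU-\frac{n-1}{n}\varphi\Big),\qquad \nu_0^2=\frac{n}{(n-1)\Delta}.
$$
The reduced Lagrangian is $R-G(\partial\Phi,\partial\Phi)$, so the field equations are
$$
R_{ab}(g)=G(\partial_a\Phi,\partial_b\Phi),\qquad \Phi\ \text{harmonic},\qquad G=\frac2\Delta\big(d\sigma^2-e^{-2\sigma}dv^2\big)+d\psi^2 .\tag{3}
$$

The non-extremal black $p$-brane [10] has parameters $m>0$ and $\alpha\in\mathbb R$. With $f=1-mr^{1-n}$ and $H=1+mr^{1-n}\sinh^2\alpha$, it reads
$$
g=f^{\frac1{n-1}}\Big(\frac{dr^2}{f}+r^2d\Omega_n^2\Big),\quad e^\sigma=\frac{\sqrt f}{H},\quad v=\frac{m\sinh2\alpha}{2Hr^{n-1}},\quad \psi=\frac{\nu_0b}{2}\log f .\tag{4}
$$
At large $r$ we have $\Phi\simeq q\,r^{1-n}$, with $q=\frac m2(-\cosh2\alpha,\ \sinh2\alpha,\ -\nu_0b)$. For two branes,
$$
G(q_i,q_j)=m_im_j\Big(\frac{n}{4(n-1)}+\frac{\sinh^2(\alpha_i-\alpha_j)}{\Delta}\Big)>0 .\tag{5}
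$$

Fix any $N\ge1$ and any parameters $(m_i,\alpha_i)$, $i=1,\dots,N$. Write the transverse space as $\mathbb R^n\times\mathbb R_z$, with radius $\rho$ on $\mathbb R^n$. Place the $i$th brane at $\rho=0$, $z=Lz_i$, where $0<z_1<\dots<z_N<1$. Reflect repeatedly in the planes $z=0$ and $z=L$, reversing the sign of $\alpha$ each time. This gives an array of period $2L$. We label its members by $j$ and write $r_j$ for the distance to the $j$th centre. Define
$$
W(z_1,\dots,z_N)=\frac12\sum_{i=1}^N\sum_{j\ne i}\frac{G(q_i,q_j)}{|z_i-z_j|^{n-1}} .\tag{6}
$$
By (5) every term is convex on the simplex of positions. The terms that pair a brane with its own mirror images make $W$ strictly convex, and $W\to\infty$ at the boundary. So $W$ has exactly one critical point $z^*$.

**Theorem 1.** *For all sufficiently large $L$ there are positions $z_i(L)$ and an $O(n)$-invariant solution of (3) with a regular non-degenerate horizon around each centre. The solution is smooth outside the horizons and is invariant under each of the two reflections combined with $v\to-v$. As $L\to\infty$, the positions tend to $z^*$ and the solution near the $i$th centre tends to (4) with parameters $(m_i,\alpha_i)$.*

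*Let $\epsilon=L^{1-n}$ and $\gamma=n-\frac94$, and measure lengths in units of $L$. Outside any fixed distance from the centres,*
$$
g=\delta+O(\epsilon),\qquad \Phi=\epsilon\sum_jq_j\,r_j^{1-n}+o(\epsilon).\tag{7}
$$
*For each $k\ge0$, the $k$th derivatives of the remainders obey these bounds with an extra factor $(1+\rho)^{-\gamma-k}$.*

We solve the equations up to one obstruction per brane, and then remove the obstructions by moving the branes. This balancing strategy is familiar from gluing constructions in geometry [11].

It helps to make the horizons interior points. Let $\hat g=e^{2U}d\tau^2+e^{-2U/(n-1)}g$ and $A=2\Delta^{-1/2}v\,d\tau$. Then (3) is equivalent to the Euler–Lagrange system $E(\mathcal B)=0$, for $\mathcal B=(\hat g,A,\varphi)$, of the Riemannian Lagrangian
$$
\hat R-\tfrac12(\partial\varphi)^2+\tfrac14e^{-b\varphi}(dA)^2 .
$$
We normalise $E$ so that its metric component is the Einstein tensor minus the stress tensor. For one brane, $\hat g$ is smooth on $\mathcal X=\mathbb R^2\times S^n$ when $\tau$ has the right period. Nothing depends on $\tau$, so different periods may be used near different horizons. All $L^2$ pairings $\langle\,,\rangle$ are taken per unit $\tau$.

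Perturbations $u=(h,\delta A,\delta\varphi)$ will always be regular on $\mathcal X$, $O(n)$-invariant and independent of $\tau$. Under $\tau\to-\tau$ we require $\delta A$ to be odd and all other fields, including vector fields, to be even. Such a $\delta A$ is automatically in Lorenz gauge. With $KX=\nabla_{(\mu}X_{\nu)}$, set
$$
Pu=DE(u)-(K\,\mathrm{div}\,h,\ 0,\ 0),\tag{8}
$$
where $DE$ is the linearisation at (4). A subscript $0$ will denote the same operators in the flat vacuum.

The operator $P$ is formally self-adjoint and elliptic. Indeed, if its symbol at a covector $\zeta\neq0$ annihilates $h$, the Bianchi identity gives $\zeta\cdot h=0$. The Ricci symbol then gives $|\zeta|^2h+(\mathrm{tr}\,h)\,\zeta\otimes\zeta=0$, so $h=0$. The operator $\mathrm{div}K$ is also self-adjoint and elliptic.

For $\tau$-independent fields the end of $\mathcal X$ is Euclidean of dimension $n+1$, so the following standard facts [12] apply to both operators. For $0<\delta<n-1$ they are Fredholm from the weighted Sobolev space of decay $r^{-\delta}$ to that of decay $r^{-\delta-2}$. The kernel does not depend on $\delta$, and the range is the annihilator of the kernel. Interior estimates turn the weighted bounds into pointwise ones, with one more power of $r^{-1}$ for each derivative.

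If $X$ decays and $\mathrm{div}KX=0$, integration by parts shows that $X$ is a decaying Killing field, so $X=0$. Hence $\mathrm{div}K$ is invertible. There is therefore a vector field $Y$ with $\mathrm{div}KY=0$ which equals $\partial_z+Y'$ at large $r$, where $Y'=O(r^{3/2-n})$. Let $\beta$ be the $r^{1-n}$ term of $\mathcal B$. Then
$$
u_*=\mathcal L_Y\mathcal B=\partial_z\beta+(2K_0Y',0,0)+O(r^{-n-1})\tag{9}
$$
satisfies $Pu_*=0$, and its metric part is divergence free. It is non-zero because the mass is non-zero.

**Lemma.** *The decaying kernel of $P$ is spanned by $u_*$.*

*Proof.* Let $Pu=0$. The linearised Bianchi identity gives $\mathrm{div}K(\mathrm{div}\,h)=0$. Hence $\mathrm{div}\,h=0$ and $DE(u)=0$. We first show that $u$ is pure gauge.

Let $c_0=\tanh\alpha$. The Harrison transformation
$$
v\pm e^\sigma\ \mapsto\ \frac{v\pm e^\sigma+c_0}{1+c_0(v\pm e^\sigma)},\qquad g,\ \psi\ \text{fixed},
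$$
is an isometry of $G$. It fixes the vacuum and takes the neutral brane to (4). It multiplies $e^\sigma$ by $(1-c_0^2)/((1+c_0v)^2-c_0^2e^{2\sigma})$.

Regularity on $\mathcal X$ means the following. In the distance from the horizon, $e^U$ is smooth and odd, while $v$, $\varphi$ and the spatial metric are smooth and even. Moreover the surface gravity and the horizon value of $v$ are unperturbed. The factor above is even and is constant on the horizon, so the transformation and its inverse preserve these conditions. We may therefore assume $\alpha=0$, and scale to $m=1$.

Now $\delta\varphi$ and $\delta v$ decouple. Each solves an elliptic equation without a zeroth order term and vanishes at infinity, and $\delta v$ also vanishes on the horizon. Both are zero by the maximum principle.

What remains is a static vacuum perturbation. Such perturbations were analysed mode by mode in [13]. We give a direct argument in the conformal frame of Agostiniani and Mazzieri [14]. Put $e^U=\tanh(\chi/2)$ and $\tilde g=(2/\sinh\chi)^{2/(n-1)}g$. With all derivatives taken in $\tilde g$, equations (3) become
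$$
\nabla^a\nabla_a\chi=0,\qquad \tilde R_{ab}=\coth\chi\,\nabla_a\nabla_b\chi+\frac{|\nabla\chi|^2\tilde g_{ab}-\partial_a\chi\,\partial_b\chi}{n-1}.\tag{10}
$$
The background is the cylinder $\tilde g=d\chi^2/(n-1)^2+d\Omega_n^2$, $\chi\ge0$. Bochner's formula and (10) give
$$
\big(\nabla^a\nabla_a-\coth\chi\,\nabla^a\chi\nabla_a\big)|\nabla\chi|^2=2|\nabla\nabla\chi|^2 .
$$
The right side is of second order in the perturbation. So the operator on the left annihilates $\delta|\nabla\chi|^2$. It also annihilates $\cosh\chi\sim2r^{n-1}$. The function $\delta|\nabla\chi|^2$ vanishes at $\chi=0$ because the surface gravity is fixed, and it is $o(r^{n-1})$ at infinity because $u$ decays. Comparison with arbitrarily small multiples of $\pm\cosh\chi$ shows that it is zero.

A radial gauge transformation now sets $\delta\chi=0$, and hence $\delta\tilde g_{\chi\chi}=0$. A tangential one removes the mixed components. By parity in $\chi$, both are smooth on $\mathcal X$. We are left with a family of tensors $s(\chi)$ on $S^n$. By the first equation of (10), $s'$ is traceless. By the mixed components of the second, it is divergence free. An $O(n)$-invariant traceless tensor has the form
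$$
s_0(\theta)\Big(d\theta^2-\frac{\sin^2\theta}{n-1}\,d\Omega_{n-1}^2\Big),
$$
and it is divergence free only if $s_0\propto\sin^{-n}\theta$. Smoothness at the poles forces $s'=0$. The tangential components of (10) then say that $s$ is an infinitesimal Einstein deformation of the unit sphere, with the Einstein constant fixed. Every such deformation is a Lie derivative [15]. After averaging over $O(n)$, we have $u=\mathcal L_X\mathcal B$ with $X$ smooth and invariant.

It remains to identify $X$. Schematically $\nabla\nabla X=\mathrm{Riem}\cdot X+\nabla h$, with $\mathrm{Riem}=O(r^{-n-1})$ and $\nabla h=O(r^{-5/2})$. Gronwall's inequality along rays gives $X=O(r)$ and $\nabla X=O(1)$. Hence $\partial\partial X=O(r^{-5/2})$ in Cartesian coordinates, and $X=\Lambda x+X_0+O(r^{-1/2})$ with $\Lambda$ and $X_0$ constant. Since $h$ decays, $\Lambda$ is antisymmetric. Invariance under $O(n)$ gives $\Lambda=0$ and $X_0=C\partial_z$. Finally $2\,\mathrm{div}KX=\mathrm{div}\,h=0$, so $X-CY$ is a decaying element of the kernel of $\mathrm{div}K$. Thus $X=CY$. ∎

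*Proof of Theorem 1.* Let the positions range over a small closed ball about $z^*$. All estimates will be uniform on this ball. Choose $\theta>0$ so that the balls $r_j\le4\theta L$ are disjoint. Let $\eta_j$ be a radial cutoff, fixed as a function of $r_j/L$, equal to $1$ for $r_j\le2\theta L$ and to $0$ for $r_j\ge3\theta L$. Let $\mathcal B_L$ be the configuration obtained by interpolating with $\eta_j$ between the $j$th brane and the vacuum.

For each of the $N$ branes choose a compactly supported invariant symmetric tensor $\omega_i$ with $\langle\omega_i,u_*\rangle=1$, and extend it to the array by the reflections. Among reflection invariant fields we first solve
$$
E(\mathcal B_L+u)=\Big(K\xi+\sum_{i=1}^N\lambda_i\omega_i,\ 0,\ 0\Big),\qquad \xi=\mathrm{div}\,h,\tag{11}
$$
for $u$ and $\lambda\in\mathbb R^N$. Here the divergence uses the metric of $\mathcal B_L$, and $K$ uses the full metric. Write (11) as
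$$
E(\mathcal B_L)+P_Lu+\mathcal N(u)=\sum_i\lambda_i\omega_i,
$$
with $P_L$ linear and $\mathcal N$ at least quadratic.

*Step 1: solving (11).* Let $\ell=1+\min_jr_j$, and define
$$
w=(L/\ell)^{1/4}\ \ \text{for }\ell\le L,\qquad w=(L/\ell)^{\gamma}\ \ \text{for }\ell\ge L .
$$
Fix a large integer $k$. We measure $u/w$ in $C^{k+2,1/2}$, and for a source $J$ we measure $\ell^2J/w$ in $C^{k,1/2}$. The Hölder norms are taken on balls of radius comparable to $\ell$, rescaled to unit size, and on $\mathcal X$ near a horizon. Since $w\le L^{1/4}$,
$$
\|E(\mathcal B_L)\|\le C\epsilon,\qquad \|\mathcal N(u)-\mathcal N(u')\|\le CL^{1/4}(\|u\|+\|u'\|)\,\|u-u'\|\tag{12}
$$
for $\|u\|,\|u'\|\ll L^{-1/4}$.

The operator $P_0$ has a fundamental solution $\mathcal S$ on $\mathbb R^{n+1}$, homogeneous of degree $1-n$. Uniformly in $L$,
$$
\int|x-x'|^{1-n}\,(w\ell^{-2})(x')\,d^{n+1}x'\le Cw(x).
$$
To see this, note that the ball $r_j\le L$ contributes $O(w)$ nearby and $O((L/r_j)^{n-1})$ far away. The latter terms sum to $O((1+\rho/L)^{2-n})$. Outside these balls the density is at most $CL^{-2}(1+\rho/L)^{-\gamma-2}$. Its potential is $O((1+\rho/L)^{-\gamma})$ because $0<\gamma<n-2$. By the Schauder estimates, convolution with $\mathcal S$ is therefore bounded in our norms.

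Let $\|J\|=1$. Take a cutoff $\kappa$ that vanishes near the horizons and equals $1$ beyond a fixed distance from them, and put $u_1=\kappa\,\mathcal S*(\kappa J)$. The remainder $J_1=J-P_Lu_1$ is supported in the balls $r_j\le3\theta L$, where it is $O(L^{1/4}\ell^{-n-5/4})$.

Regard its restriction to the $i$th ball as a source on $\mathcal X$, and put $\lambda_i=-\langle J_1,u_*\rangle=O(L^{1/4})$. By the Lemma, a fixed right inverse of $P$ on its range solves
$$
Pu_2=J_1+\lambda_i\omega_i,\qquad u_2=O(L^{1/4}\ell^{-1}).
$$
Let $\eta$ cut off between $r_i=\theta L$ and $r_i=2\theta L$. Add all the $\eta u_2$ and their mirror images to $u_1$. The sum solves $P_Lu-\sum\lambda_i\omega_i=J$ up to the terms $[P,\eta]u_2$ and $(1-\eta)J_1$, which have norm $O(L^{-3/4})$. A Neumann series now gives an exact right inverse whose $u$-component is bounded uniformly in $L$.

Since $\epsilon L^{1/4}\to0$, (12) and the contraction principle give a solution of (11) with $\|u\|\le C\epsilon$. Interior regularity extends this bound to all higher derivatives. If we identify the spaces for different positions by diffeomorphisms that are translations near the centres, every operator above depends continuously on the positions. So does $\lambda$.

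*Step 2: the far field.* Let $\bar\beta=\sum_j(1-\eta_j)\beta_j$. Then $E(\mathcal B_L)=-DE_0(\bar\beta)$ up to a term of norm $O(\epsilon^2)$. Where $\ell$ is at least a fixed multiple of $L$, the right inverse agrees with $J\mapsto u_1$ up to $O(L^{-3/4}w)$. In that region, therefore,
$$
u=\bar u+O(\epsilon L^{-3/4}w),\qquad \bar u=\mathcal S*DE_0(\bar\beta).\tag{13}
$$
The field $\bar u$ is smooth on $\mathbb R^{n+1}$ and vanishes as $\rho\to\infty$. Let $\bar h$ be its metric part. Taking the divergence of $P_0\bar u=DE_0(\bar\beta)$ and using Liouville's theorem, we get $\mathrm{div}\,\bar h=0$. Hence $DE_0(\bar u-\bar\beta)=0$.

By (3), the $\Phi$-components of $\bar u-\bar\beta$ are then harmonic functions. They are bounded and decay, so they vanish. The $\Phi$-part of $\bar u$ is thus
$$
\bar\Phi=\sum_j(1-\eta_j)\,q_j\,r_j^{1-n}.
$$
Adding $\mathcal B_L$ gives (7), with the higher derivatives following by interpolation.

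*Step 3: the obstruction is the force.* In the $i$th ball, pair (11) with $\eta u_*$. This gives
$$
\lambda_i=\langle u,[P,\eta]u_*\rangle+\langle\mathcal N(u),\eta u_*\rangle .
$$
Here $u_*=O(\ell^{1/2-n})$ and $\mathcal N(u)=O(\epsilon^2L^{1/2}\ell^{-5/2})$. So the last term is $O(\epsilon^2L^{1/2})$, which is $o(\epsilon/L)$ because $n\ge3$.

The commutator term lives on the annulus $\theta L\le r_i\le2\theta L$, where $[P,\eta]u_*$ has $L^1$ norm $O(L^{-1/2})$. By (13) we may replace $u$ by $\bar u$, and the background by flat space, at a cost $o(\epsilon/L)$. On the support of $\eta$ we have $DE_0(\bar u)=0$ and $\mathrm{div}\,\bar h=0$. Since $[P_0,\eta]$ is skew-adjoint,
$$
\lambda_i=-\langle P_0(\eta\bar u),u_*\rangle+o(\epsilon/L)=-\langle DE_0(\eta\bar u),\partial_z\beta_i\rangle+o(\epsilon/L).
$$
In the second equality we inserted (9). The gauge term of $P_0$ drops out because the metric part of $u_*$ is divergence free, and $K_0Y'$ drops out by the Bianchi identity.

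The last pairing can be computed from the quadratic part of $R-G(\partial\Phi,\partial\Phi)$. By (4), the $g$-part of $\beta_i$ is the Lie derivative of the flat metric along $-m_ir^{2-n}\partial_r/(2n-2)$, so it does not contribute. For any test field $u'$ with scalar part $\Phi'$, therefore,
$$
\langle DE_0(u'),\beta_i\rangle=2\int G\big(\nabla\Phi',\nabla(q_ir_i^{1-n})\big)=2(n-1)\Omega_n\,G(q_i,\Phi')\big|_{r_i=0},
$$
where $\Omega_n$ is the volume of the unit $n$-sphere. Taking $u'=\partial_z(\eta\bar u)$, we find
$$
\lambda_i=\frac{2(n-1)\Omega_n}{L^{n}}\Big(\frac{\partial W}{\partial z_i}+o(1)\Big).\tag{14}
$$
The gradient of $W$ points strictly outward on the boundary of our ball of positions. For large $L$, Brouwer's theorem gives positions at which $\lambda=0$. By (14) they tend to $z^*$.

*Step 4: removing the gauge term.* At these positions the matter equations and the Bianchi identity give $\mathrm{div}K\xi=0$. Multiply by $\xi$ and integrate over one period. The horizons are interior points, and the boundary term at large $\rho$ is $O(\rho^{\,n-4-2\gamma})\to0$. Hence $K\xi=0$ and $E(\mathcal B_L+u)=0$. Near the horizons $u=O(\epsilon L^{1/4})\to0$. ∎

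&nbsp;

We now perform the double Wick rotation. In harmonic coordinates (3) is an analytic elliptic system, so the array is real analytic near the plane $z=0$. Take $z$ there to be the Gaussian normal coordinate. By the reflection symmetry, $g$, $\sigma$ and $\psi$ are even in $z$, and $v$ is odd. As in [3], the substitution
$$
\tau\to iy,\qquad z\to it,\qquad v\to iv
$$
therefore gives a real solution of (1) near $t=0$. It obeys (3) with $g$ Lorentzian and with $G$ replaced by the positive definite metric
$$
G_+=\frac2\Delta\big(d\sigma^2+e^{-2\sigma}dv^2\big)+d\psi^2 .
$$
The product $G_+(q_j,q_k)$ is given by (5) with $\alpha_j+\alpha_k$ in place of the difference.

**Theorem 2.** *For all sufficiently large $L$, the continued solution extends to a smooth $O(n)$-invariant solution of (1) on $\mathbb R^{1,n}\times\mathbb R^{p+1}$. It is globally hyperbolic, its curvature is bounded, and all its timelike, null and spacelike geodesics are complete. It tends to the flat vacuum at transverse infinity uniformly in time, and as $t\to\pm\infty$ uniformly in space.*

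*Its energy per unit world volume and its S-charge are finite and conserved. As $L\to\infty$ they are*
$$
M=\frac{2(n-1)^2\Omega_n}{L^n}\Big(\sum_{z_j^*,\,z_k^*>0}\frac{G_+(q_j,q_k)}{(z_j^*+z_k^*)^n}+o(1)\Big),\qquad Q_S=\sum_{i=1}^N(1-z_i^*)\,Q_i+o(1),\tag{15}
$$
*where $Q_i=(n-1)\Omega_nm_i\sinh2\alpha_i/\sqrt\Delta$ is the charge of the $i$th brane.*

Global existence for small spherically symmetric data goes back to Christodoulou [16], and [17] treats a scalar field in higher dimensions. We need a curved target, every $n\ge3$, and Cauchy data with long range tails, so we give a proof. It uses the Morawetz multiplier and the logarithmic space-time estimate of [18].

*Proof.* Work in units of $L$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$ for $x\in\mathbb R^n$, and $r=|x|$. We look for $g$ in the form
$$
g=\frac{-c^2dt^2+dr^2}{1-\mu}+r^2d\Omega_{n-1}^2 .
$$
Use normal coordinates of $G_+$ centred at the vacuum, so that the Christoffel symbols $\Gamma(\Phi)$ vanish at $\Phi=0$. Let $\nabla$ be the flat gradient, and put $\mathsf e=G_+(\Pi,\Pi)+G_+(\Phi_r,\Phi_r)$. The equations are
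$$
\Phi_t=c\,\Pi,\qquad \Pi_t=\mathrm{div}(c\nabla\Phi)+c\,\Gamma(\nabla\Phi,\nabla\Phi)-c\,\Gamma(\Pi,\Pi),\tag{16}
$$
$$
(r^{n-2}\mu)_r=\frac{r^{n-1}(1-\mu)\,\mathsf e}{n-1},\qquad \frac{c_r}{c}=\frac{(n-2)\mu}{r(1-\mu)},\qquad \mu|_{r=0}=0,\quad c|_{r=\infty}=1 .\tag{17}
$$
Equations (17) are the $tt$ and $rr$ Einstein equations. The others follow from the Bianchi identity and regularity at $r=0$. Among them is
$$
\mu_t=\frac{2rc(1-\mu)}{n-1}\,G_+(\Pi,\Phi_r).\tag{18}
$$

Let $\Psi=(\Pi,\nabla\Phi)$ and fix an integer $s>n/2+3$. On the plane $z=0$ the areal radius is $r=\rho\,(1+O(\epsilon))$. Since $2(\gamma+1)>n$, (7) shows that $\Psi(0)$ lies in every Sobolev space, with $\|\Psi(0)\|_{H^s}\le C\epsilon$. As shown below, $c$ is one derivative smoother than $\Psi$. The usual iteration therefore gives a local solution, which persists while $\|\Psi\|_{H^s}$ stays small. By uniqueness for the Einstein equations, it is isometric near $t=0$ to the continued array.

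*Step 1: global existence.* Let $|\Psi|_s^2=\sum_{|I|\le s}|\partial^I\Psi|^2$, where only spatial derivatives occur. On a time interval of existence define
$$
\mathcal A^2=\sup_t\int|\Psi|_s^2\,dx+\sup_{R\ge1}\iint_{r\le R}\Big(\frac{|\Psi|_s^2}{R}+\frac{|\Phi|^2}{R^3}\Big)dx\,dt,
$$
and suppose that $\mathcal A$ is small. Let $\|\cdot\|_x$ be the $H^s$ norm on the unit ball about $x$. This space is an algebra. We claim that
$$
\|\Psi\|_x\le C\mathcal A\langle x\rangle^{\frac{1-n}2},\qquad \|\Phi\|_x\le C\mathcal A\langle x\rangle^{\frac{2-n}2},\qquad \|\nabla c\|_x\le C\mathcal A^2\langle x\rangle^{1-n}.\tag{19}
$$

The first bound holds because the ball has of order $\langle x\rangle^{n-1}$ disjoint rotated copies. The second follows from the first and from $|\Phi(r)|\le\int_r^\infty|\Phi_r|$. For the third, put $V=\mu x/r^2$. By (17), $|V|\le C\mathcal A^2\langle x\rangle^{1-n}$, the field $V$ is curl free, and
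$$
(n-1)\,\mathrm{div}\,V=(1-x\cdot V)\,\mathsf e,\qquad \nabla\log c=\frac{(n-2)V}{1-x\cdot V}.
$$
We have $\|\mathsf e\|_x\le C\mathcal A^2\langle x\rangle^{1-n}$. Interior elliptic estimates, applied one derivative at a time, give the same bound for $\|V\|_x$, and hence for $\|\nabla c\|_x$. In particular $\mu$ and $c-1$ are $O(\mathcal A^2\langle x\rangle^{2-n})$.

For $|I|\le s$, the pair $(u,\pi)=\partial^I(\Phi,\Pi)$ satisfies
$$
u_t=c\pi+J_1,\qquad \pi_t=\mathrm{div}(c\nabla u)+J_2 .
$$
The sources are derivatives of the $\Gamma$ terms, which are cubic, and commutators with $c$, each of which contains a factor $\nabla c$ or one of its derivatives. By (19) and $n\ge3$, on the unit ball about $x$,
$$
\|J_1\|_{H^1}+\|J_2\|_{L^2}\le C\mathcal A^2\langle x\rangle^{-3/2}\|\Psi\|_x .
$$
Put
$$
\mathcal R(t)=\mathcal A^2\int\langle x\rangle^{-3/2}\big(|\Psi|_s^2+\langle x\rangle^{-2}|\Phi|^2\big)\,dx .
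$$
Summing over dyadic shells gives $\int\mathcal R\,dt\le C\mathcal A^4$. The energy identity is
$$
\frac{d}{dt}\,\frac12\int\big(|\pi|^2+|\nabla u|^2\big)=\int\big(\pi\,\nabla c\cdot\nabla u+\nabla u\cdot\nabla J_1+\pi J_2\big)=O(\mathcal R).
$$

Next take the multiplier $Zu=\big(x\cdot\nabla u+\frac{n-1}2u\big)/(r+R)$. The Jacobian of $x/(r+R)$ is at least $R/(r+R)^2$ as a symmetric matrix. For $n\ge3$, the Laplacian of $1/(r+R)$ is at most $-2R/(r(r+R)^3)$. Integration by parts therefore gives, uniformly in $R\ge1$,
$$
-\frac{d}{dt}\int\pi\,Zu\ \ge\ \int c\Big[\frac{R\,(|\pi|^2+|\nabla u|^2)}{2(r+R)^2}+\frac{(n-1)R\,|u|^2}{2r(r+R)^3}\Big]-C\mathcal R .
$$
No time derivative of $c$ occurs in either computation. By Hardy's inequality, $|\int\pi Zu|$ is bounded by the energy. Summing over $I$ we obtain
$$
\mathcal A^2\le C\epsilon^2+C\mathcal A^4 .
$$
By continuity, $\mathcal A\le C\epsilon$ for all positive and negative times, and the solution is global. At orders above $s$ the same estimates are linear in the highest derivatives, so the solution is smooth by Gronwall's inequality.

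*Step 2: asymptotics and curvature.* The metric is uniformly close to the flat one, so the slices of constant $t$ are Cauchy surfaces. Decay in $r$ is given by (19). The space-time integral in $\mathcal A$ is finite, and by (16) the time derivatives of $\Phi$ and $\Psi$ are bounded in $H^{s-1}$. Hence $\Phi$ and $\Psi$ tend to zero on compact sets as $t\to\pm\infty$. By (19) the convergence is uniform in space, and by (17) it extends to $\mu$ and $c-1$.

In spherical symmetry the Riemann tensor of $g$ is determined by the Ricci tensor and $\mu/r^2$. Both are bounded, and so are the first two derivatives of $\Phi$. The $D$-dimensional curvature and field strength are therefore bounded in the orthonormal frame of the slicing.

*Step 3: completeness.* Let $\nu(t)=\sup_x(|\mu_t|+|c_t|)$. By (17), (18) and the radial Sobolev bound used in (19),
$$
\nu(t)\le C\Big(\sup_r r\,\mathsf e+\int_0^\infty\mathsf e\,dr\Big)\le C\int\langle x\rangle^{-1}|\Psi|_s^2\,dx .
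$$
Integrate over $|t|\le T$. Each dyadic shell inside $r=2+T$ contributes $O(\epsilon^2)$, and so does the whole exterior. Thus
$$
\int_{-T}^T\nu\,dt\le C\epsilon^2\log(2+T).\tag{20}
$$

Along a $D$-dimensional geodesic the momenta conjugate to $y$ and $x^i$ are constant. Rescale the affine parameter by the factor multiplying $g$ in (2), which is bounded above and below, and call the new parameter $\varsigma$. The motion in $(t,x)$ is then generated by a Hamiltonian
$$
\tfrac12\big(g^{ab}k_ak_b+\mathcal M(\Phi)\big)
$$
that vanishes on the orbit. The smooth function $\mathcal M$ depends on the conserved momenta and the causal type. Both $\mathcal M$ and $\partial_t\mathcal M$ are bounded. Hence
$$
|k_x|^2\le2k_t^2+C',\qquad \tfrac12|k_t|\le\Big|\frac{dt}{d\varsigma}\Big|\le2|k_t|,\qquad \Big|\frac{dk_t}{d\varsigma}\Big|\le C\nu\,k_t^2+C',
$$
where only $C'$ depends on the geodesic.

While $|k_t|\ge1$, the time $t$ is monotone and $\big|d\log|k_t|\big|\le C\nu\,|dt|+C'd\varsigma$. Let $T(\varsigma)$ be the largest value of $|t|$ reached so far. On a bounded interval of $\varsigma$, (20) gives
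$$
|k_t|\le C''(2+T)^{C\epsilon^2}.
$$
For large $L$ the exponent is below $1$. Since $dT/d\varsigma\le2|k_t|$, the function $T$ stays finite, and so do all positions and momenta. Every geodesic therefore extends to all values of its affine parameter.

*Step 4: energy and charge.* In the normalisation of (1), the ADM energy of $g$ is
$$
M=(n-1)\Omega_{n-1}\lim_{r\to\infty}r^{n-2}\mu=\int(1-\mu)\,\mathsf e\,d^nx .
$$
By (18), the change of $r^{n-2}\mu$ over a finite time is integrable in $r$. So $M$ is conserved, and we evaluate it at $t=0$ from (7).

The Fourier transform of $r_j^{1-n}$ on the plane $z=0$ is $(n-1)\Omega_ne^{-|k||z_j|}/(2|k|)$. The mirror images double the even components $\sigma,\psi$ and the normal derivative of $v$. Hence, in units of $L$,
$$
M=\epsilon^2(n-1)^2\Omega_n^2\int\frac{d^nk}{(2\pi)^n}\Big|\sum_{z_j>0}q_je^{-|k|z_j}\Big|_{G_+}^2+o(\epsilon^2).
$$
Using $\int e^{-|k|z}d^nk/(2\pi)^n=2/(\Omega_nz^n)$ and restoring the factor $L^{n-2}$, we obtain the first formula of (15).

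The S-charge is the flux of $e^{-a\phi}*F$ through a transverse slice [3],
$$
Q_S=\frac{2}{\sqrt\Delta}\int e^{-2\sigma}c^{-1}v_t\,d^nx .
$$
In the static array $\partial_zv$ has zero mean over a period. It is therefore bounded by any higher $z$-derivative of $v$, and by (7) it decays faster than any power of $\rho$. The same argument applies to the remainder in (7). So $Q_S$ is finite at $t=0$, and its limit is the flux of the leading term of (7).

That term is the electrostatic potential of charges $Q_i$ between grounded plates at $z=0$ and $z=1$. Green's identity with the harmonic function $1-z$ gives the flux $\sum_i(1-z_i)Q_i$ through the first plate. Finally, $v$ obeys the linear wave equation $\nabla^a(e^{-2\sigma}\nabla_av)=0$ for the metric $g$, with rapidly decreasing data. By the energy inequality and the finite speed of propagation, it stays rapidly decreasing at each time. So $Q_S$ is conserved. ∎

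&nbsp;

The simplest case is $N=1$. Then $z_1^*=\frac12$, and the array is a chain of non-extremal diholes, with branes and antibranes alternating at the imaginary times $t\simeq i(j+\frac12)L$. This is the pattern found in string theory [2], and it is a non-extremal counterpart, for $p\le D-5$, of the alternating array of [3]. Equation (15) becomes
$$
M\simeq\frac{\Omega_n\,\zeta(n-1)\,m^2}{L^n}\Big[\frac{n(n-1)}2+\frac{2(n-1)^2(1-2^{1-n})}{\Delta}\sinh^22\alpha\Big],\qquad Q_S\simeq\frac{Q_1}{2}.
$$
The Riemann zeta function has its pole at $n=2$, which is the case $p=D-4$. This agrees with the fact that the periodic arrays of [3, 4] are not asymptotically flat, whereas ours are.

For $\Delta=4$ the solutions embed in ten and eleven dimensional supergravity through the usual single-charge truncations, since $F\wedge F$ and $*F\wedge*F$ vanish. This covers the D$p$-branes with $0\le p\le5$ (taking the self-dual part of $F$ for D3), the fundamental string, and the NS5, M2 and M5 branes.

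The solutions are given by convergent iterations, and only their leading behaviour is in closed form. The lower bound on $L$ depends on the masses and charges, and we have not estimated it. The theorems say nothing about closely spaced or extremal arrays. It would be interesting to know whether the S-brane collapses to a black brane when $L$ falls below a critical value.

&nbsp;
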